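\documentclass[12pt]{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}
\usepackage{fullpage}

\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Chat}{\hat{\mathbb{C}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Berk}{\mathbf{P}^1}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\title{Degenerations of Maximal Measures: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
DeMarco and Faber showed that when rational maps of the Riemann sphere degenerate, every weak limit of their maximal measures is purely atomic, and that along a 1-parameter family the limit exists and is the residual equilibrium measure of a map on the Berkovich projective line. We prove both theorems by one short argument. Given a degenerating sequence and a large iterate, either the non-atomic mass of the limit is small, by a potential estimate, or a change of coordinates enlarges it by a definite factor. Its supremum over all degenerating sequences must therefore vanish. The same alternative holds for the discrepancy between a limit measure and the residual measure.
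\end{abstract}

\maketitle

\section{Introduction}

Fix $d \geq 2$, and suppose that $f_k$ is a sequence in the space $\Rat_d$ of complex rational maps of degree $d$ that \textbf{diverges}, in the sense that it leaves every compact set. This article concerns the behavior of the maximal measures along such a sequence.

Each $f \in \Rat_d$ has a unique measure of maximal entropy $\mu_f$ \cite{Lyubich, FLM, Mane83}, which has no atoms and depends continuously on $f$ \cite{Mane88}. DeMarco found that $\mu_f$ has an atomic limit at most boundary points of $\Rat_d$ in the coefficient space $\PP^{2d+1}$ \cite{DeMarco}. DeMarco and Faber \cite{DF} then proved two theorems that cover the whole boundary. Our purpose is to give a short proof of both.

\begin{thmA}[DeMarco--Faber]
If $f_k$ diverges in $\Rat_d$ and $\mu_{f_k}$ converges weakly on $\Chat$, then the limit is a countable sum of point masses.
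\end{thmA}

The second theorem identifies the limit along a 1-parameter family. A \textbf{meromorphic family} is a holomorphic map $t \mapsto f_t$ from a disk about $0$ to $\PP^{2d+1}$ whose image meets $\Rat_d$, so that $f_t \in \Rat_d$ for small $t \neq 0$. It is \textbf{degenerate} if $f_0 \notin \Rat_d$. Let $\LL$ be the completed field of Puiseux series in $t$. The family defines a map $f \in \LL(z)$ of degree $d$, which has an equilibrium measure $\mu_f$ on the Berkovich projective line $\Berk$ over $\LL$. The complement of the Gauss point in $\Berk$ is the disjoint union of the open residue disks $U_x$, for $x \in \Chat$.

\begin{thmB}[DeMarco--Faber]
For every degenerate meromorphic family $f_t$ of degree $d$, the maximal measures converge weakly on $\Chat$ to the residual equilibrium measure:
\[
	\lim_{t \to 0} \mu_{f_t} = \sum_{x \in \Chat} \mu_f(U_x) \, \delta_x .
\]
\end{thmB}

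\begin{remark}
In particular the right side has mass~1, so $\mu_f$ does not charge the Gauss point. This known fact comes out of our proof and is not assumed.
\end{remark}

The original proof of Theorem~A rescales all iterates of $f_k$ at once and compares the resulting infinite sequence of coordinates. The original proof of Theorem~B passes through complex surfaces, quantized measures, and the geometry of the Berkovich ramification locus; a key computation in it was corrected by Okuyama \cite{Okuyama24}. Two further routes are now available. Favre \cite{Favre} proved that the equilibrium measures of a family converge in a hybrid space, and Favre and Gong \cite{FG} did the same for sequences, using ultrafilters. Okuyama has recently shown that these hybrid theorems are equivalent, respectively, to Theorem~B and to a refinement of Theorem~A \cite{Okuyama26}. By complex methods, Kiwi and Nie \cite{KN} extended $f \mapsto \mu_f$ continuously to a compactification of $\Rat_d$, which gives the existence of the limit in Theorem~B. They rely on a structure theorem, proved with trees of spheres, for sequences whose rescaled iterates lose no degree.

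The proof below uses one rescaling of one iterate, and it handles the case of no loss of degree with a single inequality. From the theory of $\mu_f$ we take only its invariance properties and the formula for its potential. For Theorem~B we also use the standard count of pre-images in a residue disk. These facts are stated in \eqref{invariance}, \eqref{potential}, and \eqref{count}. There are three steps.

\medskip\noindent
{\bf Step 1. The mass of a small disk.}
In Section~\ref{Sec: potential} we bound the $\mu_f$-mass of a disk in terms of its radius and the distortion of an iterate of $f$. The argument is the same over $\CC$ and over $\LL$.

\medskip\noindent
{\bf Step 2. An extremal argument.}
Suppose that $f_k$ diverges and $\mu_{f_k} \to \mu$, and let $D = d^n$. In Section~\ref{Sec: sequences} we factor $f_k^n = B_k \circ g_k$, where $B_k$ is a M\"obius transformation and $g_k$ has a nonconstant limit $\phi$. The conjugates $B_k^{-1} \circ f_k \circ B_k$ diverge too, and the non-atomic mass of their limit measure is $D/\deg \phi$ times that of $\mu$. If $\deg \phi = D$, then Step~1 shows that this mass is at most $1/(D-1)$. Thus the supremum $\Delta^*$ of the non-atomic mass, taken over \textit{all} divergent sequences in $\Rat_d$, satisfies
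\begin{equation} \label{extremal}
	\Delta^* \leq \max \left\{ \Big(1 - \frac1D\Big) \Delta^*, \ \frac{1}{D-1} \right\}
	\qquad \text{for } D = d, d^2, d^3, \ldots
\end{equation}
This forces $\Delta^* = 0$, which is Theorem~A.

\medskip\noindent
{\bf Step 3. The same argument for families.}
In Section~\ref{Sec: families} we check that the numbers $\mu_f(U_x)$ obey the same two rules as the numbers $\mu(\{x\})$. So does the minimum of the two, and applying Step~2 to this minimum gives Theorem~B.

\medskip

Several ingredients are borrowed, and we reprove them for completeness. The factorization is the existence part of \cite[Lem.~2.1]{DF}, which is credited there to Rivera-Letelier and Kiwi. The pullback formula and its effect on non-atomic mass come from \cite[\S2]{DF}, and its derivation from continuity of pre-images appears in \cite[\S2]{KN}. The estimates in Step~1 are routine potential theory, and comparing potentials with the logarithm of the scale of degeneration is also the mechanism of \cite{Favre, FG}. What is new, as far as we know, is the bound $1/(D-1)$ in the case of full degree, together with the passage to a supremum that makes this weak bound sufficient.

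%%%%%%%%%%%%%%%

\bigskip
\section{Potentials: an estimate over two fields}
\label{Sec: potential}

In this section we carry out Step~1. The field $K$ is either $\CC$ or $\LL$; only $\CC$ is needed for Theorem~A.

\subsection{The equilibrium measure}
Give $\CC^2$ the Euclidean norm and $\LL^2$ the maximum norm. We always represent points of $\PP^1(K)$ by unit vectors, so that the \textbf{chordal distance} is
\[
	[z,a] = |z_1 a_2 - z_2 a_1| \leq 1.
\]
When $K = \LL$, the function $[\,\cdot\,, a]$ extends continuously from the dense subset $\PP^1(\LL)$ to $\Berk$, and $U_x = \{ z \in \Berk : [z,x] < 1\}$.

A \textbf{lift} of a rational map is a pair $F$ of coprime binary forms that defines it. We use the same letter for a M\"obius transformation and a matrix that lifts it. If $f \in K(z)$ has degree $d \geq 2$, then the probability measure $\mu_f$, on $\Chat$ or on $\Berk$, satisfies
\begin{equation} \label{invariance}
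	f^* \mu_f = d \cdot \mu_f, \qquad \mu_{f^n} = \mu_f, \qquad \mu_{B^{-1} \circ f \circ B} = B^* \mu_f
\end{equation}
for all $n \geq 1$ and all M\"obius transformations $B$. Its potential is the escape rate of a lift $F$. That is, there is a constant $c$ such that
\begin{equation} \label{potential}
	u_f(a) := \int \log\, [z,a] \, d\mu_f(z) = c + \lim_{j \to \infty} d^{-j} \log \|F^j(a)\|
	\qquad \big(a \in \PP^1(K)\big).
\end{equation}
These facts belong to the usual construction of $\mu_f$. See \cite{HP} for $K = \CC$, and \cite[Ch.~10]{BR} or \cite{FRL} for $K = \LL$.

\subsection{Distortion and small disks}
Let $h \in K(z)$ be nonconstant, with lift $F$. The function $\gamma_F(a) = \log \|F(a)\|$ is bounded on $\PP^1(K)$, because the resultant of $F$ is nonzero. Writing $\osc = \sup - \inf$, we define the \textbf{distortion} of $h$ to be
\[
	\ell(h) = \osc \gamma_F .
\]
It does not depend on the lift. For a M\"obius transformation $B$ with operator norm $\|B\| = 1$, we have
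\begin{equation} \label{distortion}
	\ell(B \circ h) \leq \ell(h) + \log \frac{1}{|\det B|} .
\end{equation}
Indeed, $\gamma_{B \circ F} = \gamma_F + \gamma_B \circ h$, and $|\det B| \leq \|Ba\| \leq 1$ for every unit vector $a$.

\begin{lem} \label{small disks}
Let $f \in K(z)$ have degree $d \geq 2$, let $n \geq 1$, and set $D = d^n$. Then
\begin{equation} \label{proper}
	\frac{\ell(f)}{d+1} \leq \frac{\ell(f^n)}{D-1} .
\end{equation}
Moreover, for all $a \in \PP^1(K)$ and $0 < r < 1$,
\begin{equation} \label{mass}
	\mu_f \big( \{ z : [z,a] \leq r \} \big) \cdot \log \frac1r \ \leq \ \frac{\ell(f^n)}{D-1} + c_K,
\end{equation}
where $c_\CC = 1/2$ and $c_\LL = 0$.
\end{lem}

\begin{proof}
Telescoping the limit in \eqref{potential} gives $u_f = c + \sum_{j \geq 0} d^{-j-1} \gamma_F \circ f^j$. So $u_f$ is bounded, and $d \cdot u_f - u_f \circ f$ differs from $\gamma_F$ by a constant. Taking oscillations, we get
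\[
	(d-1) \osc u_f \leq \ell(f) \leq (d+1) \osc u_f .
\]
The same holds for $f^n$, and $u_{f^n} = u_f$. Hence $\ell(f)/(d+1) \leq \osc u_f \leq \ell(f^n)/(D-1)$, which proves \eqref{proper}.

Next, $\sup u_f \geq -c_K$. Over $\CC$, the mean of $\log\,[z, \cdot\,]$ with respect to spherical area is $-1/2$ for every $z$, so the mean of $u_f$ is $-1/2$. Over $\LL$, one of the uncountably many disjoint disks $U_x$ has measure zero, and then $u_f(x) = 0$. Since $-\log\,[z,a] \geq 0$, the left side of \eqref{mass} is at most $-u_f(a) \leq \osc u_f + c_K$.
\end{proof}

%%%%%%%%%%%%%%%

\bigskip
\section{Divergent sequences of rational maps}
\label{Sec: sequences}

In this section we carry out Step~2 and prove Theorem~A. Let $f_k$, $k \geq 1$, be a divergent sequence in $\Rat_d$ with $\mu_{f_k} \to \mu$. Fix $n \geq 1$ and set $D = d^n$.

\subsection{Rescaling an iterate}

\begin{lem} \label{rescaling}
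After passing to a subsequence, we can write $f_k^n = B_k \circ g_k$, with $B_k$ a M\"obius transformation, so that the following hold.
\begin{enumerate}
	\item The maps $g_k$ have lifts $G_k = (P_k, Q_k)$ that converge to a pair $G_0 = (P,Q)$ of linearly independent forms of degree $D$.
	\item The matrices $B_k$ have norm $1$ and converge to a matrix $B_0$.
	\item The conjugates $\tilde f_k = B_k^{-1} \circ f_k \circ B_k$ diverge in $\Rat_d$, and $\mu_{\tilde f_k}$ converges weakly to a probability measure $\tilde \mu$.
\end{enumerate}
\end{lem}

\begin{proof}
The coefficients of a lift of $f_k^n$ form a $2 \times (D+1)$ matrix $M_k$ of rank~2. Let $C_k$ be a $2 \times 2$ submatrix with $|\det C_k|$ maximal. Along a subsequence, it always occupies the same two columns. The matrix $G_k = C_k^{-1} M_k$ has the identity in these columns, and by Cramer's rule its entries have modulus at most~1. Set $B_k = C_k / \|C_k\|$. By compactness, a further subsequence satisfies (1) and (2) and makes $\mu_{\tilde f_k}$ converge.

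Suppose that $\tilde f_k \to h \in \Rat_d$ along a subsequence. Since $f_k$ diverges, $B_0$ is not invertible, so it has rank~1. So does its adjugate, and therefore $B_k^{-1}(z)$ converges to a single point $p$ for all but one $z \in \Chat$. For these $z$,
\[
	g_k(z) = \tilde f_k^{\,n} \big( B_k^{-1}(z) \big) \to h^n(p).
\]
But by (1), $g_k$ converges to the nonconstant map $P/Q$ outside a finite set. This contradiction shows that $\tilde f_k$ diverges.
\end{proof}

We work with this subsequence from now on. Let $H = \gcd(P,Q)$, and let $\phi$ be the rational map $P/Q$, of degree $D - \deg H \geq 1$. As in \cite{DF}, write $s(x) = \ord_x H$, and let $m(x)$ be the local degree of $\phi$ at $x$.

\subsection{Two rules for the atoms}

\begin{lem}[Pullback] \label{pullback}
For every $x \in \Chat$,
\[
	D \cdot \mu(\{x\}) = s(x) + m(x) \, \tilde\mu(\{\phi(x)\}).
\]
\end{lem}

\begin{proof}
By \eqref{invariance}, $D \cdot \mu_{f_k} = g_k^* B_k^* \mu_{f_k} = g_k^* \mu_{\tilde f_k}$. Let $\psi$ be a continuous function on $\Chat$. For a nonzero form $R$ of degree $D$, let $\Psi(R)$ be the sum of the values of $\psi$ at the $D$ roots of $R$. The function $\Psi$ is continuous, by continuity of roots. As $w$ ranges over the unit vectors, the forms $w_2 P - w_1 Q$ fill a compact set that does not contain $0$. Hence
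\[
	(g_k)_* \psi (w) = \Psi(w_2 P_k - w_1 Q_k) \ \longrightarrow \ \Psi(w_2 P - w_1 Q) = \sum_x s(x) \psi(x) + \phi_* \psi(w)
\]
uniformly in $w$. Integrating against $\mu_{\tilde f_k}$ and letting $k \to \infty$, we obtain $D \cdot \mu = \sum_x s(x) \delta_x + \phi^* \tilde\mu$. Now evaluate both sides on $\{x\}$.
\end{proof}

\begin{lem}[Heavy Atom] \label{heavy atom}
If $\deg \phi = D$, then $B_0$ has rank $1$, and its kernel $p \in \Chat$ satisfies
\[
	\tilde\mu(\{p\}) \geq 1 - \frac{1}{D-1}.
\]
\end{lem}

\begin{proof}
The hypothesis says that $G_0$ has no zero on the unit sphere of $\CC^2$, so $\ell(g_k)$ is bounded. With $\lambda_k = -\log |\det B_k|$, inequality \eqref{distortion} gives
\begin{equation} \label{scale}
	\ell(f_k^n) \leq \lambda_k + O(1).
\end{equation}
On the other hand, $\ell(f_k) \to \infty$. Otherwise the lifts of $f_k$, scaled to have maximum norm~1 on the unit sphere, would accumulate at a pair of forms with no zero on that sphere, and $f_k$ would not diverge. By \eqref{proper} and \eqref{scale}, $\lambda_k \to \infty$. Thus $B_0$ has rank~1.

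Fix $0 < \eps < 1$, and let $W = \{ w \in \Chat : \|B_0 w\| > \eps \}$. For all large $k$ and all $w, w' \in W$,
\begin{equation} \label{contraction}
	[B_k(w), B_k(w')] = \frac{|\det B_k| \cdot [w,w']}{\|B_k w\| \, \|B_k w'\|} \leq \frac{4}{\eps^{2}} \, e^{-\lambda_k}.
\end{equation}
So $B_k(W)$ lies in a disk of this radius. For large $k$, \eqref{mass} and \eqref{scale} give
\[
	\mu_{\tilde f_k}(W) = \mu_{f_k} \big( B_k(W) \big) \leq \frac{\lambda_k/(D-1) + O(1)}{\lambda_k - \log(4/\eps^2)} .
\]
As $W$ is open, it follows that $\tilde\mu(W) \leq 1/(D-1)$. The sets $W$ increase to $\Chat \setminus \{p\}$ as $\eps \to 0$.
\end{proof}

\subsection{Proof of Theorem~A}
A \textbf{weight} is a function $\alpha : \Chat \to [0,1]$ with $\sum_x \alpha(x) \leq 1$, and its \textbf{defect} is $\Delta(\alpha) = 1 - \sum_x \alpha(x)$.

\begin{lem} \label{defect}
Suppose that two weights $\alpha$ and $\tilde\alpha$ obey the following rules:
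\begin{enumerate}
	\item[(a)] $D \cdot \alpha(x) = s(x) + m(x) \, \tilde\alpha(\phi(x))$ for all $x \in \Chat$;
	\item[(b)] if $\deg \phi = D$, then $\tilde\alpha(p) \geq 1 - 1/(D-1)$.
\end{enumerate}
Then
\[
	\Delta(\alpha) \leq \max \left\{ \Big(1 - \frac1D\Big) \Delta(\tilde\alpha), \ \frac{1}{D-1} \right\}.
\]
\end{lem}

\begin{proof}
The numbers $s(x)$ add up to $D - \deg \phi$, and the numbers $m(x)$ add up to $\deg \phi$ on each fiber of $\phi$. Summing (a) over $x$ therefore gives
\[
	\Delta(\alpha) = \frac{\deg \phi}{D} \, \Delta(\tilde\alpha).
\]
If $\deg \phi \leq D - 1$, we are done. If $\deg \phi = D$, then $\Delta(\tilde\alpha) \leq 1/(D-1)$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem~A]
To each divergent sequence in $\Rat_d$ whose maximal measures converge, say to $\mu$, attach the weight $\alpha(x) = \mu(\{x\})$. Let $\Delta^* \in [0,1]$ be the supremum of the defects of all these weights.

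Take any such sequence $f_k$ and any $n \geq 1$. By Lemma~\ref{rescaling}(3), $\tilde f_k$ is a sequence of the same kind, so its weight $\tilde\alpha$ has defect at most $\Delta^*$. The weights $\alpha$ and $\tilde\alpha$ obey (a) and (b), by Lemmas~\ref{pullback} and~\ref{heavy atom}. Applying Lemma~\ref{defect} and taking the supremum over all sequences, we obtain \eqref{extremal}. If $\Delta^*$ were positive, then both terms on the right of \eqref{extremal} would be smaller than $\Delta^*$ for large $D$. Hence $\Delta^* = 0$, and the atoms of every limit measure have total mass~1.
\end{proof}

%%%%%%%%%%%%%%%

\bigskip
\section{1-parameter families and the Berkovich projective line}
\label{Sec: families}

In this section we carry out Step~3 and prove Theorem~B. Let $f_t$ be a degenerate meromorphic family of degree $d$, and let $t_k \to 0$ be parameters with $f_{t_k} \in \Rat_d$ and $\mu_{f_{t_k}} \to \mu$. The sequence $f_{t_k}$ diverges. We fix $n \geq 1$ and use the notation of Section~\ref{Sec: sequences} for this sequence.

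\subsection{Rescaling in a family} \label{family}
Near $t = 0$, choose a lift of $f_t^n$ whose coefficient matrix $M(t)$ is holomorphic, and take $M_k = M(t_k)$ in the proof of Lemma~\ref{rescaling}. Let $C(t)$ be the submatrix of $M(t)$ in the two columns chosen there. The matrix $G(t) = C(t)^{-1} M(t)$ is meromorphic, and $G(t_k) \to G_0$. So it is holomorphic at $0$, with $G(0) = G_0$. Divide $C(t)$ by a power of $t$ to get a holomorphic matrix $B(t)$ with $B(0) \neq 0$. Since $B(t_k)$ is proportional to $B_k$, the matrix $B(0)$ is proportional to $B_0$. The conjugates
\[
	\tilde f_t = B(t)^{-1} \circ f_t \circ B(t)
\]
form a meromorphic family of degree $d$ on a small disk about $0$. By Lemma~\ref{rescaling}(3), this family is degenerate, and $\mu_{\tilde f_{t_k}} \to \tilde\mu$.

Now regard $t$ as an element of $\LL$. We obtain rational maps over $\LL$ with
\[
	f^n = B \circ g \qquad \text{and} \qquad \tilde f = B^{-1} \circ f \circ B .
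\]
Here $\|B\| = 1$, and $g$ has a lift $G$ with coefficients in $\CC[[t]]$ that reduces to $G_0 = (P,Q)$.

\subsection{The two rules for residue disks}
Because the reduction $\phi = P/Q$ is nonconstant, the pre-images under $g$ of any point $w \in \Berk$ are distributed as follows, counting multiplicities:
\begin{equation} \label{count}
	\# \big( g^{-1}(w) \cap U_x \big) =
	\begin{cases}
		s(x) + m(x) & \text{if } w \in U_{\phi(x)}, \\
		s(x) & \text{otherwise.}
	\end{cases}
\end{equation}
For $w \in \PP^1(\LL)$, this says only that the roots of a form reduce to the roots of its reduction. For general $w$, see \cite[\S3, in particular Lem.~3.17]{Faber}.

\begin{lem} \label{residual rules}
The weights $x \mapsto \mu_f(U_x)$ and $x \mapsto \mu_{\tilde f}(U_x)$ obey rules {\rm (a)} and {\rm (b)} of Lemma~\ref{defect}, with the same $\phi$, $s$, $m$, and $p$ as for $\mu$ and $\tilde\mu$.
\end{lem}

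\begin{proof}
By \eqref{invariance}, $D \cdot \mu_f = g^* \mu_{\tilde f}$. Integrating \eqref{count} against $\mu_{\tilde f}$ gives (a).

Suppose that $\deg \phi = D$. By Lemma~\ref{heavy atom}, $B(0)$ has rank~1 and kernel $p$, so the absolute value $r = |\det B|$ in $\LL$ satisfies $0 < r < 1$. A unit vector $w \in \LL^2$ has a nonzero reduction $\bar w \in \CC^2$, and $G(w)$ reduces to $G_0(\bar w) \neq 0$. Hence $\|G(w)\| = 1$. Thus $\ell(g) = 0$, and \eqref{distortion} gives $\ell(f^n) \leq \log(1/r)$.

In the same way, $\|Bw\| = 1$ whenever $w \in \PP^1(\LL)$ lies in the closed disk $W = \Berk \setminus U_p$. The identity in \eqref{contraction} then gives $[B(w), B(w')] \leq r$ for any two such points. These points are dense in $W$, so for fixed $w'$ the inequality holds for all $w \in W$. By \eqref{mass},
\[
	\mu_{\tilde f}(W) = \mu_f \big( B(W) \big) \leq \frac{1}{D-1},
\]
which is (b).
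\end{proof}

\subsection{Proof of Theorem~B}
Consider all pairs consisting of a degenerate meromorphic family $f_t$ of degree $d$ and a sequence $t_k \to 0$ along which the maximal measures converge, say to $\mu$. To each pair attach the weight
\[
	\alpha(x) = \min \big\{ \mu(\{x\}), \ \mu_f(U_x) \big\},
\]
and now let $\Delta^*$ be the supremum of the defects of these weights.

Take any such pair and any $n \geq 1$. In \S\ref{family} we built another such pair, whose weight is $\tilde\alpha(x) = \min \{ \tilde\mu(\{x\}), \mu_{\tilde f}(U_x) \}$. By Lemmas~\ref{pullback}, \ref{heavy atom}, and~\ref{residual rules}, rules (a) and (b) hold for each of the two entries of the minimum, with the same $\phi$, $s$, $m$, and $p$. Since $y \mapsto s(x) + m(x) y$ is increasing, they hold for $\alpha$ and $\tilde\alpha$. Lemma~\ref{defect} gives \eqref{extremal} once more, and so $\Delta^* = 0$.

Thus $\sum_x \alpha(x) = 1$ for every pair. The weights $\mu(\{x\})$ and $\mu_f(U_x)$ both dominate $\alpha(x)$, and each has sum at most~1, so both are equal to $\alpha(x)$. As $\mu$ is a probability measure, we conclude that
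\[
	\mu = \sum_{x \in \Chat} \mu_f(U_x) \, \delta_x .
\]
This holds for every weak limit $\mu$ of $\mu_{f_t}$ as $t \to 0$. The space of probability measures on $\Chat$ is compact and metrizable, so $\mu_{f_t}$ converges to this measure. \qed

%%%%%%%%%%%%%%%

\end{document}
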